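\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{oq}{Open Question}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\newcommand{\congest}[1]{\textsc{Congest}\ensuremath{(#1)}}
\newcommand{\yes}{\textsc{yes}}

\begin{document}

\title{Fooling Paths: A Simple Lower Bound for\\ Triangle Detection under Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abboud, Censor-Hillel, Khoury, and Lenzen proved that deterministic triangle detection with $1$-bit messages takes $\Omega(\log^* n)$ rounds, even in graphs of maximum degree $2$. Fischer, Gonen, Kuhn, and Oshman improved this to $\Omega(\log n)$. Both proofs rely on an extremal theorem of Erd\H{o}s on hypergraphs. We give short proofs from first principles of the following bounds for \congest{B}:
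\begin{enumerate}
\item In $n$-node graphs of maximum degree $2$, triangle detection takes $\Omega((\log n)/B)$ rounds.
\item With IDs from a set of size $N$, it takes $\Omega((\log N)/B)$ rounds even if $n=6$.
\end{enumerate}
The first proof unrolls a triangle into a path, greedily, after a single counting step. For $B=1$ it also gives the optimal leading constant. The second needs only the pigeonhole principle.
\end{abstract}

\section{Introduction}

You have two friends, and you know their names. Each day, any two people who are friends may send each other one bit. How long does it take to tell whether the three of you form a triangle, or whether you are standing in the middle of a long line?

This is the triangle detection problem in the \congest{1} model, restricted to graphs of maximum degree $2$. Forwarding a name settles it in $O(\log n)$ rounds. A lower bound is less obvious, because each node of a triangle knows all three names before anything is sent. The first one is the main theorem of Abboud, Censor-Hillel, Khoury, and Lenzen~\cite[Theorem~3]{ACKL}: a deterministic algorithm needs $\Omega(\log^* n)$ rounds. They also show that $\Omega(\log^* N)$ rounds are needed in six-node networks with $N$ possible names~\cite[Theorem~4]{ACKL}. In this note we prove both statements by elementary counting, with $\log$ in place of $\log^*$.

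\subsection{Prior proofs and their ingredients}

The proof in~\cite{ACKL} makes a node confuse a triangle with a $6$-cycle. It maintains a product of three sets of IDs on which the algorithm is still fooled. In every round it shrinks this product by three applications of Erd\H{o}s's theorem that dense hypergraphs contain complete multipartite subhypergraphs~\cite{Erdos}. The repeated shrinking is the source of the $\log^*$.

The simplest proof we know of, and the closest work to ours, is due to Fischer, Gonen, Kuhn, and Oshman~\cite{FGKO}. Their idea is to treat all rounds at once. They group the triangles by their complete transcripts and keep the largest group. Erd\H{o}s's theorem then provides a complete $3$-partite hypergraph with two IDs per part, and from it they assemble a fooling $6$-cycle. This gives $\Omega(\log n)$ rounds. In both proofs the extremal theorem supplies the combinatorial core, which is finding six compatible triangles that \emph{close up into a cycle}.

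\subsection{Our contribution}

Our starting point is that nothing has to close up. In $t$ rounds, the middle node of a path on $2t+3$ nodes never hears from the two ends. So a path can serve as the triangle-free instance, and a path can be built one node at a time. Moreover, each step only has to match the transcript of \emph{one edge}. We therefore discard the triangles in which some edge has a rare transcript, count to see that some triangle survives, and extend it greedily (Section~\ref{sec:path}).

The use of whole transcripts is taken from~\cite{FGKO}. In contrast to that proof, ours needs no partition of the IDs into three classes, no transcript common to all the triangles involved, and no Tur\'an-type or Ramsey-type statement. It also loses very little: for $B=1$ it gives $(\frac12-o(1))\log N$ rounds, which is optimal (Section~\ref{sec:discussion}). We are not aware of an earlier appearance of the path argument or of this constant.

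The six-node statement leaves no room for a long path. For it we keep the outline of~\cite{FGKO}, and observe that Erd\H{o}s's theorem is unnecessary there too. If all the transcript groups are kept, and the three classes of IDs are given unequal sizes, then the pigeonhole principle finds the $6$-cycle (Section~\ref{sec:six}). For completeness, Appendix~\ref{sec:oneround} condenses the proof of the other triangle bound of~\cite{ACKL}, on the bandwidth of one-round algorithms. None of our proofs invokes an outside result.

\subsection{Further related work}

\paragraph{Sources of the tools.}
Unrolling a cycle is the covering argument of Angluin~\cite{Angluin}, except that we must find a fresh ID at every step. Joining executions along an edge on which they agree is the cut-and-paste argument of communication complexity~\cite{KN}; see~\cite{GS} for its use in local certification. Pruning followed by greedy extension is the folklore way to find a tight path in a hypergraph (see~\cite[Section~3]{FJKMV}); we apply it to pairs labeled by transcripts. The iterated pigeonhole argument of Section~\ref{sec:six} is the standard way to find a monochromatic box in a colored grid (see~\cite{CFP}).

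\paragraph{Unbounded degrees.}
With $B=\Theta(\log n)$ and arbitrary degrees, Assadi and Sundaresan~\cite{AS} prove an $\Omega(\log\log n)$ round lower bound, even for randomized algorithms, by a much more involved information-theoretic argument. The survey~\cite{Survey} covers the known upper and lower bounds.

\section{Model and Definitions}

A network is a graph on $n\geq 3$ nodes with distinct IDs from $[N]$, where $N\geq n$. We identify nodes with their IDs. Initially a node knows $n$, $N$, its own ID, and the IDs of its neighbors (the $KT_1$ assumption). In each round of \congest{B}, every node sends a $B$-bit message to each neighbor, possibly a different one to each.\footnote{This is the convention of~\cite{ACKL}. To allow shorter messages and silence, replace $B$ by $B+1$ in the lower bounds.} The \emph{view} of a node after $r$ rounds consists of its initial knowledge and the messages it has received from each neighbor. As in~\cite{ACKL}, algorithms are deterministic, so the view determines the next messages and, after the last round, the output. Logarithms are base $2$.

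\begin{definition}[Triangle detection and membership]
An algorithm solves \emph{triangle detection} if some node outputs \yes{} exactly when the graph has a triangle. It solves \emph{triangle membership} if the nodes that output \yes{} are exactly those lying in triangles.
\end{definition}

A membership algorithm is also a detection algorithm, so our round lower bounds apply to both.

Fix $n$, $N$, and an algorithm with $t\geq1$ rounds. Any three IDs define a \emph{triangle}. When we run the algorithm in a triangle, we mean that the triangle is a connected component of the network. This execution depends only on the three IDs. The \emph{transcript} of an edge in a triangle lists the messages sent over it, in each direction and each round. A given edge has at most $4^{Bt}$ possible transcripts.

\section{A Round Lower Bound for Triangle Detection}\label{sec:path}

This section proves the following strengthening of~\cite[Theorem~3]{ACKL}.

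\begin{theorem}\label{thm:main}
If a $t$-round \congest{B} algorithm solves triangle detection in $n$-node graphs of maximum degree at most $2$, then
\[
n\leq 2t+2 \qquad\text{or}\qquad N\leq 6t\cdot 4^{Bt}+2 .
\]
In particular, $t\geq \log(n-2)/(5B)$.
\end{theorem}

We first give a condition under which a node behaves as if it were in a triangle. We then build a path whose middle node meets this condition.

\subsection{Fooling edges}

For a node $v$ of degree $2$ in a graph $G$, let $T(v)$ be the triangle defined by $v$ and its two neighbors. This triangle need not be present in $G$.

\begin{definition}
An edge $uv$ of $G$ is \emph{fooling} if $u$ and $v$ have degree $2$, and $uv$ has the same transcript in $T(u)$ as in $T(v)$.
\end{definition}

\begin{lemma}\label{lem:view}
Let $v$ have degree $2$ in $G$, and let $0\leq r\leq t$. If all walks of length at most $r$ from $v$ use only fooling edges, then after $r$ rounds $v$ has the same view in $G$ as in $T(v)$.
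\end{lemma}

\begin{proof}
We use induction on $r$. The initial views agree. For $r\geq1$, the statement for $r-1$ applies to $v$ and to each neighbor $u$ of $v$. Hence in round $r$ in $G$, the node $u$ sends $v$ the same message as in $T(u)$. Since $uv$ is fooling, this is also the message it sends $v$ in $T(v)$.
\end{proof}

\subsection{Triangles and paths}

A \emph{side} of a triangle is a pair consisting of one of its edges and the transcript of that edge in it.

\begin{lemma}\label{lem:prune}
If $N>6t\cdot4^{Bt}+2$, then there is a nonempty family $\mathcal F$ of triangles such that every side of a member of $\mathcal F$ is a side of more than $2t$ members of $\mathcal F$.
\end{lemma}

\begin{proof}
Start with all $\binom N3$ triangles. While some side belongs to at least one and at most $2t$ of the remaining triangles, delete these triangles. There are at most $4^{Bt}\binom N2$ sides, and each causes a deletion at most once. So the number of deleted triangles is at most
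\[
2t\cdot 4^{Bt}\binom N2<\frac{N-2}{3}\binom N2=\binom N3 .
\]
Let $\mathcal F$ consist of the triangles that remain.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Suppose that $n\geq 2t+3$ and $N>6t\cdot4^{Bt}+2$, and take $\mathcal F$ from Lemma~\ref{lem:prune}. Run the algorithm on a triangle $\{u,v,w\}\in\mathcal F$ together with $n-3$ isolated nodes. Some node outputs \yes. It is not an isolated node, which would then do the same in the edgeless graph, so we may assume it is $v$.

We grow the path $u,v,w$, keeping every three consecutive nodes a member of $\mathcal F$. Suppose that the path has at most $2t+2$ nodes, and that one of its ends reads $\dots,x,y,z$. More than $2t$ triangles $\{y,z,x'\}\in\mathcal F$ give the edge $yz$ the same transcript as $\{x,y,z\}$ does. The path has at most $2t$ nodes besides $y$ and $z$, so one such $x'$ is not on it. Append $x'$ after $z$. This makes $yz$ a fooling edge.

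After $t$ such steps at each end, we have a path on $2t+3$ nodes with $v$ in the middle, and the $t$ edges nearest to $v$ in each direction are fooling. Add isolated nodes to bring the total to $n$. By Lemma~\ref{lem:view}, $v$ outputs \yes{} in this triangle-free graph, a contradiction.

Finally, since $n\leq N$, either alternative in the theorem gives $n-2\leq 6t\cdot4^{Bt}\leq 2^{5Bt}$.
\end{proofof}

\section{A Round Lower Bound for Six-Node Networks}\label{sec:six}

Lemma~\ref{lem:view} also gives a short proof of~\cite[Theorem~4]{ACKL}, in the logarithmic form due to~\cite{FGKO}.

\begin{theorem}\label{thm:six}
If a $t$-round \congest{B} algorithm solves triangle detection in $2$-regular graphs on six nodes, then $t>(\log N)/(60B)$.
\end{theorem}

\begin{proof}
Let $q=2^{6Bt}$, and suppose that $N\geq q^{10}$. Take disjoint sets $X,Y,Z\subseteq[N]$ of sizes $q+1$, $q^3$, and $q^9$. Color each $(x,y,z)\in X\times Y\times Z$ by the transcripts of $xy$, $yz$, and $zx$ in the triangle $\{x,y,z\}$, naming the sender of each message only by its class. This uses at most $q$ colors. Now apply the pigeonhole principle to each coordinate in turn.
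\begin{enumerate}
\item For every $(y,z)$, there are $x\neq x'$ such that $\{x,x'\}\times\{y\}\times\{z\}$ has a single color. There are $q\binom{q+1}{2}<|Y|$ possibilities for this color and pair.
\item So for every $z$, two IDs $y\neq y'$ yield the same color and pair, and $\{x,x'\}\times\{y,y'\}\times\{z\}$ has a single color. There are fewer than $|Y|^3=|Z|$ possibilities for this color and the two pairs.
\item So two IDs $z\neq z'$ yield the same color and pairs, and $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$ has a single color.
\end{enumerate}
In the network made of the triangles $\{x,y,z\}$ and $\{x',y',z'\}$, some node outputs \yes. The conclusion of Step~3 treats the six IDs alike, so we may assume it is $y$. In the $6$-cycle $x,y,z,x',y',z'$, all six triangles $T(v)$ have the same color, so every edge is fooling. By Lemma~\ref{lem:view}, $y$ outputs \yes{} in the $6$-cycle as well, a contradiction.
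\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

Theorem~\ref{thm:main} is nearly exact. When degrees are at most $2$, an edge lies in a triangle if and only if its endpoints have the same other neighbor. Write IDs with $2h$ bits, where $h=\lceil\frac12\log N\rceil$. On every edge, the smaller endpoint sends the first $h$ bits of its other neighbor's ID, and the larger endpoint sends the last $h$ bits of its own other neighbor's ID. In one more round, each reports whether the bits it received match the corresponding bits of the ID it holds. A node of degree $1$ sends arbitrary bits and reports a mismatch. This solves triangle membership in $\lceil h/B\rceil+1$ rounds.

For $B=1$ and $N$ polynomial in $n$, Theorem~\ref{thm:main} gives $t\geq\frac12\log N-O(\log\log N)$. So on these graphs both detection and membership have complexity $(\frac12+o(1))\log N$. The lower bound uses paths of growing length, and we made no attempt to optimize the constant in Theorem~\ref{thm:six}.

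\begin{oq}
Does triangle detection in \congest{1} take $(\frac12-o(1))\log N$ rounds already in $2$-regular graphs on six nodes?
\end{oq}

\appendix

\section{The Bandwidth of One-Round Triangle Membership}\label{sec:oneround}

The following is~\cite[Theorem~2]{ACKL}. The idea of the proof is theirs; we only shorten the counting.

\begin{theorem}
Let $\Delta\geq2$. A one-round algorithm for triangle membership in $n$-node graphs of maximum degree at most $\Delta$ needs $B\geq(\Delta-1)\log\frac{n-2}{2(\Delta-1)}$.
\end{theorem}

\begin{proof}
We may assume that $(n-2)/2\geq\Delta-1$, as otherwise the bound is negative. Use the IDs $[n]$ and fix a node $u$. For $v\neq u$ and a set $S\subseteq[n]\setminus\{u,v\}$ of size $\Delta-1$, let $m_v(S)$ be the message from $v$ to $u$ when the neighborhood of $v$ is $S\cup\{u\}$. Say that $v$ \emph{reveals} $w\notin\{u,v\}$ if $m_v(S)$ determines whether $w\in S$.

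Of any two nodes $v,w\neq u$, one reveals the other. Otherwise there are sets with $w\in S\setminus S'$ and $v\in R\setminus R'$ such that $m_v(S)=m_v(S')$ and $m_w(R)=m_w(R')$. Build a graph by joining $v$ to $S\cup\{u\}$ and $w$ to $R\cup\{u\}$, and build a second graph in the same way from $S'$ and $R'$. Both have maximum degree $\Delta$, and $u$ has the same view in both. But $u$ lies in a triangle only in the first.

Hence some $v$ reveals $k\geq\binom{n-1}{2}/(n-1)=(n-2)/2$ nodes. The map $m_v$ is injective on the $(\Delta-1)$-subsets of these nodes, so $2^B\geq\binom{k}{\Delta-1}\geq\big(\frac{n-2}{2(\Delta-1)}\big)^{\Delta-1}$.
\end{proof}

\end{document}
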